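\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\kr}[1]{\Bigl(\frac{D}{#1}\Bigr)}

\title[Traces of polyharmonic Maass forms]{A short proof of the modularity of traces of polyharmonic Maass forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matsusaka showed that the twisted traces of CM values and cycle integrals of a polyharmonic weak Maass form appear in the holomorphic parts of such forms of weights $1/2$ and $3/2$. We give a short proof. In every depth, a coefficient of positive index of the holomorphic part is a limit at the cusp. For a theta lift, this limit is read off from a Gaussian which concentrates on the CM points or on the geodesics. No Kloosterman sums, Green functions or spectral theory of half-integral weight are needed. We also recover Matsusaka's explicit additional terms and his bases.
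\end{abstract}

\maketitle

% -----------------------------------------------------------

\section{Introduction}\label{s1}

Let $\mathcal{Q}_n$ be the set of integral binary quadratic forms $Q=[a,b,c]$ with $\disc Q=b^2-4ac=n$, and let $\Gamma_Q$ be the stabilizer of $Q$ in $\Gamma=\mathrm{PSL}_2(\Z)$. A form in the positive definite part $\mathcal{Q}_n^+$ has a root $z_Q$ in the upper half plane $\mathfrak{H}$, and an indefinite form determines the geodesic $S_Q$ joining its roots. We fix a fundamental discriminant $D$, allowing $D=1$. For $d\equiv0,1\ (4)$, the genus character on $\mathcal{Q}_{dD}$ is $\chi_D(Q)=\bigl(\frac Dn\bigr)$ if $Q$ represents an integer $n$ prime to $D$, and $\chi_D(Q)=0$ otherwise. When $dD$ is not a square, the twisted trace of a $\Gamma$-invariant function $f$ of $z=x+iy$ is
\[
\Tr_{d,D}(f):=\begin{cases}
\displaystyle\sum_{Q\in\mathcal{Q}^+_{dD}/\Gamma}\frac{\chi_D(Q)}{|\Gamma_Q|}f(z_Q)&\text{if }dD<0,\\[15pt]
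\displaystyle\frac1{2\pi}\sum_{Q\in\mathcal{Q}_{dD}/\Gamma}\chi_D(Q)\int_{\Gamma_Q\backslash S_Q}f(z)\frac{|dz|}{y}&\text{if }dD>0.
\end{cases}
\]
(With the usual orientation, $|dz|/y=\sqrt{dD}\,dz/Q(z,1)$ on $S_Q$.) For polynomials $f$ in the $j$-function, modularity results for these numbers are due to Zagier \cite{Z} when $dD<0$, and to Duke-Imamo\={g}lu-T\'oth \cite{DIT} when $dD>0$. Matsusaka \cite{M} extended both to the polyharmonic forms of Lagarias-Rhoades \cite{LR}, with exponential growth allowed. Our purpose is to give a simpler proof of his result, which is Theorem \ref{B} below.

We first fix the terminology. Put $\tau=u+iv\in\mathfrak{H}$, $e(w)=e^{2\pi iw}$, $q=e(\tau)$ and $\theta=\sum_{n\in\Z}q^{n^2}$. For $k\in\Z+1/2$, an index $n$ is \emph{admissible} if $(-1)^{k-1/2}n\equiv0,1\ (4)$. A \emph{form of weight $k$} is a smooth function $F$ such that $F/\theta^{2k}$ is $\Gamma_0(4)$-invariant and only admissible indices occur in its Fourier expansion. All indices in weight $k$ are tacitly admissible. A form of weight $0$ is a smooth $\Gamma$-invariant function. Let
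\[
\xi_kF=2iv^k\,\overline{\partial F/\partial\bar\tau},\qquad \Delta_k=-\xi_{2-k}\xi_k=-v^2(\partial_u^2+\partial_v^2)+ikv(\partial_u+i\partial_v).
\]
For $r\in\frac12\Z_{\ge0}$, the space $H_k^{r,!}$ of \emph{polyharmonic weak Maass forms of depth $r$} consists of the forms of weight $k$ which are killed by $2r$ successive $\xi$-operators and are $O(e^{Cv})$ as $v\to\infty$ for some $C$. The holomorphic part $F^{\hol}$ is defined in Section \ref{s2}, as in \cite{M}.

In Section \ref{s4} we define a theta lift $I_D(f)$, and for $D>0$ we put $J_D(f):=-\frac12\xi_{1/2}I_D(\bar f)$.

\begin{thm}\label{A}
Let $r\ge1$ be an integer and $f\in H_0^{r,!}$.
\begin{enumerate}
\item We have $I_D(f)\in H_{1/2}^{r,!}$ for $D\ne1$, and $I_1(f)\in H_{1/2}^{r+1/2,!}$. For $d>0$ with $dD\neq\square$, the coefficient of $q^d$ in $I_D(f)^{\hol}$ is $d^{-1/2}\Tr_{d,D}(f)$.
\item For $D>0$ we have $J_D(f)\in H_{3/2}^{r,!}$. For $d<0$, the coefficient of $q^{-d}$ in $J_D(f)^{\hol}$ is $\Tr_{d,D}(f)$.
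\end{enumerate}
\end{thm}

This is the modularity of the traces. The precise statement in \cite{M} also names the remaining coefficients when $f$ is a Laurent coefficient of the Niebur-Poincar\'e series $G_m(z,s)=\sum_{r\ge-1}F_{0,m,r}(z)(s-1)^r$, recalled in Section \ref{s5}.

\begin{thm}[{\cite[Theorem 1.3]{M}}]\label{B}
Let $f=F_{0,m,r}$ with $m\in\Z$ and $r\ge-1$. There are polyharmonic weak Maass forms of weights $1/2$ and $3/2$ with the respective holomorphic parts
\[
\mathcal{A}_{1/2}+\sum_{\substack{d>0\\dD=\square}}\frac{\Tr^{\mathrm{sq}}_{d,D}(f)}{\sqrt d}q^d+\sum_{\substack{d>0\\dD\ne\square}}\frac{\Tr_{d,D}(f)}{\sqrt d}q^d,
\qquad
\mathcal{A}_{3/2}+\sum_{d<0}\Tr_{d,D}(f)q^{-d},
\]
where $d\equiv0,1\ (4)$. The numbers $\Tr^{\mathrm{sq}}_{d,D}(f)$ and the finite sums $\mathcal{A}_k=\sum_d\Tr^{\mathrm{add}}_{d,D}(f)q^d$ are given by \eqref{add1} and \eqref{add2}.
\end{thm}

\begin{rmk*}
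For $d,D<0$ the terms $Q$ and $-Q$ of the trace cancel. So for $D<0$ the second series is zero, with $\mathcal{A}_{3/2}:=0$.
\end{rmk*}

The proof in \cite{M} treats six cases and has three substantial inputs. The first is the expansion of Poincar\'e series of half-integral weight in Kloosterman sums \cite{DIT,JKK}, and the second is the analytic continuation of these series. The third is the formula \cite[Proposition 5]{DIT} for the traces of $G_m(z,s)$, which rests on Kohnen's identity for Kloosterman sums \cite{Ko} and on integrating Bessel functions along geodesics. We use none of them. Theorem \ref{A} is proved in Sections \ref{s2}--\ref{s4} by Poisson summation, Green's formula and Laplace's method, without Poincar\'e series. These enter afterwards only because \cite{M} defines the remaining coefficients through them.

The use of theta lifts here is well established. See Katok-Sarnak \cite{KS} and, recently, Strathausen \cite{St} for Maass cusp forms, Bruinier-Funke \cite{BF} for weight $3/2$, Bruinier-Ono \cite{BO} and Alfes-Ehlen \cite{AE} for twists, and Alfes-Neumann and Schwagenscheidt \cite{AS} for $D<0$. The closest work is that of Bruinier-Funke-Imamo\={g}lu \cite{BFI}, who lift Laplace eigenfunctions with $D=1$ and compute the whole Fourier expansion by means of a Green function. Our kernels, their properties, and the passage to weight $3/2$ by $\xi_{1/2}$ come from these papers, although we prove what we need. Lifts of Poincar\'e series like Proposition \ref{lift} occur in \cite{BFI,BO2,Al}, and the concentration of Gaussians on cycles is familiar from Kudla-Millson \cite{KM}. What we add is Lemma \ref{limit}. It shows that no orbital integral has to be evaluated, because only its limit matters, and this limit is the same in every depth.

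As a by-product we obtain a short proof of the other principal result of \cite{M}. Let $F_{k,m,r}$ (for $k\le1/2$) and $G_{k,m,r}$ (for $k\ge3/2$) be the $r$-th Laurent coefficients of the Maass-Poincar\'e series $P_{k,m}(\tau,\sigma)$ at $\sigma=1-k/2$ and $\sigma=k/2$, respectively. Let $A_k$ and $a_k(m,n)$ be the Duke-Jenkins integers of Section \ref{s7}, and let $\delta_\square$ be the indicator function of the squares. Put
\begin{align*}
\tilde F_{k,m,r}&:=F_{k,m,r}+\textstyle\sum_{A_k<n<0}a_k(-m,n)F_{k,n,r}&&(k\le-1/2),\\
\tilde F_{1/2,m,r}&:=F_{1/2,m,r}-8\sqrt m\,\delta_\square(m)F_{1/2,0,r},\\
\tilde G_{3/2,m,r}&:=G_{3/2,m,r}-4\pi^{-1/2}\delta_\square(-m)G_{3/2,0,r},\\
\tilde G_{k,m,r}&:=m^{k-1}G_{k,m,r}-\textstyle\sum_{0<n\le A_k}a_k(-n,m)n^{k-1}G_{k,n,r}&&(k\ge5/2).
\end{align*}

\begin{thm}[{\cite[Theorem 1.1]{M}}]\label{C}
For $k\in\Z+1/2$ and an integer $r\ge1$, the following are bases.
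\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l}
&H_k^{r,!}/H_k^{r-1/2,!}&H_k^{r-1/2,!}/H_k^{r-1,!}\\\hline
k\le-1/2&F_{k,m,r-1}\ (m>A_k)&\tilde F_{k,m,r-1}\ (m\le A_k)\\
k=1/2&\tilde F_{k,m,r-1}\ (m>0)&F_{k,m,r-1}\ (m<0),\ F_{k,0,r-2}\\
k=3/2&G_{k,m,r}\ (m>0),\ G_{k,0,r-1}&\tilde G_{k,m,r-1}\ (m<0)\\
k\ge5/2&\tilde G_{k,m,r}\ (m>A_k)&G_{k,m,r-1}\ (m\le A_k)
\end{array}
\]
\end{thm}

Section \ref{s2} describes the holomorphic part as a limit, Section \ref{s3} treats the kernel, and Section \ref{s4} proves Theorem \ref{A}. We lift $G_m(z,s)$ in Section \ref{s5}, and deduce Theorems \ref{B} and \ref{C} in Sections \ref{s6} and \ref{s7}.

% -----------------------------------------------------------

\section{The Whittaker functions}\label{s2}

Let $k\in\{1/2,3/2\}$ and $\nu=s/2-1/4$. For $n\ne0$ put $t=4\pi nv$ and
\[
h_n(v,s):=t^{-k/2}W_{k/2,\nu}(t),\qquad g_n(v,s):=t^{-k/2}W_{-k/2,\nu}(-t),
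\]
where $W$ is the Whittaker function and negative numbers have argument $\pi$. Put $(h_0,g_0):=(v^{(1-s)/2},v^{s/2})$ if $k=1/2$, and $(h_0,g_0):=(v^{(s-1)/2},v^{-s/2})$ if $k=3/2$. Then $h_ne(nu)$ and $g_ne(nu)$ are independent eigenfunctions of $\Delta_k$ with eigenvalue $s(1-s)/4$ for $s\neq 1/2$, and $h_n(v,1)e(nu)=q^n$.

The eigenvalue has a simple zero at $s=1$. Hence the derivatives $\partial_s^jh_n$ and $\partial_s^jg_n$ at $s=1$, for $0\le j<r$, form a basis of solutions of the differential equation of order $2r$ satisfied by the $n$-th Fourier coefficient of $F\in H_k^{r,!}$. Up to constant factors they are the functions $u_{k,n}^{[j],\pm}$ of \cite{ALR,M}, so the following is the definition used in \cite{M}.

\begin{dfn}
The holomorphic part of $F$ is $F^{\hol}:=\sum_n a_nq^n$, where $a_n$ is the coordinate of the $n$-th Fourier coefficient of $F$ along $h_n(v,1)$ in this basis.
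\end{dfn}

\begin{lmm}\label{limit}
Let $F=\sum_nc_n(v)q^n\in H_k^{r,!}$. If $n>0$ and $c_n(v)$ has a finite limit as $v\to\infty$, then this limit is the coefficient of $q^n$ in $F^{\hol}$. Moreover, $F^{\hol}$ has only finitely many terms with $n<0$.
\end{lmm}

\begin{proof}
For $|t|\to\infty$ with $\arg t\in\{0,\pi\}$ we have the classical expansion \cite[13.19.3 and \S13.7(ii)]{DLMF}
\[
W_{\kappa,\nu}(t)\sim t^\kappa e^{-t/2}\sum_{l\ge0}\frac{R_l(\nu)}{l!\,t^{l}},\qquad R_l(\nu)=\prod_{i=1}^l\bigl(\nu^2-(\kappa-i+\tfrac12)^2\bigr).
\]
It is locally uniform in $\nu$, so by Cauchy's formula it may be differentiated in $\nu$. Let $n>0$. Since $R_0=1$, we get $e^{2\pi nv}\partial_s^jh_n(v,1)\to0$ for $j\ge1$.

The $R_l$ span the polynomials in $\nu^2$, and $\nu^2$ is a local coordinate at $s=1$. So no non-trivial combination of the functionals $\partial_s^j|_{s=1}$ kills all $R_l$. Every non-trivial combination of the $\partial_s^jg_n(v,1)$ therefore grows like $e^{2\pi nv}$ times a power of $v$, and cannot occur when $c_n(v)$ is bounded. This proves the first claim.

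For $n<0$, the same argument shows that a non-trivial combination of the $\partial_s^jh_n(v,1)$ grows like $e^{2\pi|n|v}$ times a power of $v$, while the $\partial_s^jg_n(v,1)$ decay. The bound $F=O(e^{Cv})$ excludes this for $2\pi|n|>C$.
\end{proof}

We will use one standard fact in all weights. If $F$ is killed by a non-zero polynomial in $\Delta_k$, then interior elliptic estimates bound $v^j$ times any $j$-th derivative of $F$ at $\tau$ by a constant times the supremum of $|F|$ on the hyperbolic unit disc about $\tau$. The constant is uniform because $\Delta_k$ commutes with translations and dilations. Thus growth conditions pass to derivatives.

% -----------------------------------------------------------

\section{The theta kernel}\label{s3}

Put $N=|D|$, and let $\epsilon=0$ if $D>0$ and $\epsilon=1$ if $D<0$. Let $L$ be the lattice of all integral forms, and extend $\chi_D$ to $L$ by zero unless $\disc(Q)/D$ is an integer $\equiv0,1\ (4)$. For a real form $Q=[a,b,c]$ we put
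\[
p=\frac{a|z|^2+bx+c}{y\sqrt N},\qquad p_1+ip_2=\frac{Q(z,1)}{y\sqrt N},\qquad d=\frac{\disc Q}{D}=(-1)^\epsilon(p_1^2+p_2^2-p^2).
\]
The twisted Siegel ($D>0$) and Millson ($D<0$) kernels are
\[
\Theta(\tau,z):=\sum_{Q\in L}\chi_D(Q)\psi_Q(v,z)q^{d},\qquad
\psi_Q(v,z):=\begin{cases}\pi^{-1}\sqrt v\,e^{-4\pi vp^2}&\text{if }D>0,\\ 2vp\,e^{-4\pi v(p^2-d)}&\text{if }D<0.\end{cases}
\]
Since $\psi_Q(v,\gamma z)=\psi_{Q\circ\gamma}(v,z)$, the kernel is $\Gamma$-invariant in $z$.

\subsection{Algebraic aspect}

We need the following form of classical genus theory (compare \cite[I.2]{GKZ}).

\begin{lmm}\label{genus}
With $c_D=N^2\prod_{\ell\mid N}(1-1/\ell)$, where $\ell$ runs over primes, every $Q\in L$ satisfies
\[
\sum_{X,Y\bmod N}\kr{Q(X,Y)}=c_D\,\chi_D(Q).
\]
\end{lmm}

\begin{proof}
Both sides vanish if $(a,b,c,D)>1$. Otherwise we may pass to an equivalent form with $(a,D)=1$. Then $aQ(X,Y)$ is the norm of $aX+YT$ in $\mathcal{O}=(\Z/N\Z)[T]/(T^2-bT+ac)$. So the left side is $\bigl(\frac Da\bigr)$ times the sum over $\mathcal{O}^\times$ of the character $\bigl(\frac D{\cdot}\bigr)\circ\mathrm{Norm}$. Put $\mathfrak d=\disc Q$. As $|\mathcal{O}^\times|=c_D$ when $D\mid\mathfrak d$, we must show that this character is trivial exactly when $\mathfrak d/D$ is an integer $\equiv0,1\ (4)$.

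By the Chinese remainder theorem we may assume that $D$ is a prime discriminant, divisible by the prime $\ell$. If $\ell\nmid\mathfrak d$, every unit is a norm. If $\ell\mid\mathfrak d$ and $\ell$ is odd, every norm is a square. There remains $\ell=2$ with $\mathfrak d=4n$. The odd norms $X^2-nY^2$ modulo $8$ are $1,1-n$ for even $n$, and $1,5,-n,4-n$ for odd $n$. So the character is trivial exactly for $n\equiv0,3\ (4)$ if $D=-4$, and for $n\equiv0,D/4\ (8)$ if $D=\pm8$, as required.
\end{proof}

\begin{prp}\label{modular}
As a function of $\tau$, the kernel $\Theta(\tau,z)$ is a form of weight $1/2$.
\end{prp}

\begin{proof}
Only admissible indices occur, by definition. The group $\Gamma_0(4)/\{\pm1\}$ is generated by $\tau\mapsto\tau+1$ and its conjugate under $\tau\mapsto-1/(4\tau)$, and $\theta(-1/(4\tau))=\sqrt{2\tau/i}\,\theta(\tau)$. It therefore suffices to show that $\tau^{-1/2}\Theta(-1/(4\tau),z)$ has period $1$.

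Let $(Q,Q')=bb'-2ac'-2a'c$. The dual lattice $L^*$ consists of the forms $[a/2,b,c/2]$ with $a,b,c\in\Z$, and $(P,P)$ is integral on $L^*$. The function $\Psi_\tau(Q):=\psi_Q\,e(d\tau)$ is
\[
\pi^{-1}\sqrt v\,e\bigl((p_1^2+p_2^2)\tau-p^2\bar\tau\bigr)\qquad\text{or}\qquad 2vp\,e\bigl(p^2\tau-(p_1^2+p_2^2)\bar\tau\bigr).
\]
By the Gaussian integral in each of $p,p_1,p_2$, the Fourier transform of $\Psi_{-1/(4\tau)}$ with respect to $e((Q,P)/D)$ is a constant times $\tau^{1/2}\Psi_\tau(P)$.

By Lemma \ref{genus}, $\chi_D$ is a linear combination of the functions $Q\mapsto e(jQ(X,Y)/D)$ with $j,X,Y\in\Z$. Here $jQ(X,Y)=(Q,P_0)$, where $P_0=-\frac j2[Y^2,-2XY,X^2]$ lies in $L^*$ and $(P_0,P_0)=0$. By Poisson summation, $\tau^{-1/2}\Theta(-1/(4\tau),z)$ is a linear combination of the sums $\sum_{P\in P_0+DL^*}\Psi_\tau(P)$. On such a coset $(P,P)\in D\Z$, so each term has period $1$.
\end{proof}

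\subsection{Analytic aspect}

Let $\delta_D=1$ if $D=1$ and $\delta_D=0$ otherwise, and put $\Theta^*:=\Theta-\delta_D\,y\,\theta(\tau)/(2\pi)$. Writing $w=y/(2\sqrt{Nv})$, we also put
\[
\Theta_\infty:=\frac y{2\pi}\sum_{n\ne0}\sum_{j\in\Z}\kr n(\pi nw)^\epsilon e^{-\pi n^2w^2}e^{-2\pi Nj^2v}e(njx+Dj^2u).
\]

\begin{lmm}\label{analytic}
We have $4\Delta_{1/2,\tau}\Theta^*=\Delta_{0,z}\Theta^*$. Moreover, there is $c_0>0$ such that for $v$ bounded away from $0$,
\[
\Theta^*=\Theta_\infty+O(e^{-c_0vy^2})\quad(y\ge1/2),\qquad \Theta_\infty=O(\sqrt v\,e^{-c_0y^2/v})\quad(y>0).
\]
For $y\geq 1/2$ the derivatives obey the same bounds up to powers of $v$ and $y$.
\end{lmm}

\begin{proof}
Both Laplacians kill $y\theta(\tau)$. From $\Delta_0p=-2p$ and $y^2|\nabla p|^2=p^2+(-1)^\epsilon d$ we get
\[
-\Delta_0\psi=(p^2+(-1)^\epsilon d)\psi_{pp}+2p\psi_p,\qquad
-\Delta_{1/2}(\psi q^d)=\bigl(v^2\psi_{vv}+(\tfrac12-4\pi dv)v\psi_v\bigr)q^d.
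\]
Put $U=4\pi v(p^2-\epsilon d)$ and $V=4\pi dv$. Substitution shows that $-\Delta_0$ and $-4\Delta_{1/2}$ both multiply $\psi_Qq^d$ by $4U(U+V)-(6+4\epsilon)U-(2+2\epsilon)V+2\epsilon$.

Next, $|\psi_Qq^d|\ll\sqrt v\,e^{-\pi v(p^2+p_1^2+p_2^2)}$, and
\[
N(p^2+p_1^2+p_2^2)=2a^2y^2+(2ax+b)^2+2(ax^2+bx+c)^2/y^2.
\]
Summing over $c$, $b$ and $a$ in turn, we find that the absolute values of the terms with $a\ne0$ add up to $O(e^{-c_0vy^2})$.

Since $D$ is fundamental, the terms with $a=0$ come from $Q=[0,Nj,c]$, with $d=Dj^2$ and $\chi_D(Q)=\bigl(\frac Dc\bigr)$. Apply Poisson summation in $c$, using the Gauss sum $\sum_{c\bmod N}\bigl(\frac Dc\bigr)e(nc/N)=i^\epsilon\sqrt N\bigl(\frac Dn\bigr)$. The frequency $n=0$ gives $\delta_Dy\theta/(2\pi)$, and the others give $\Theta_\infty$. The bound for $\Theta_\infty$ follows from $\sum_{n\ge1}(nw)^\epsilon e^{-\pi n^2w^2}\ll w^{-1}e^{-w^2}$. Termwise differentiation introduces only polynomial factors.
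\end{proof}

% -----------------------------------------------------------

\section{Proof of Theorem \ref{A}}\label{s4}

Let $\Omega=\{|x|\le1/2,\ |z|\ge1\}$ and $d\mu=dx\,dy/y^2$. For a form $f$ of weight $0$ which has at most exponential growth together with its derivatives, we define
\[
I_D(f):=\int_\Omega f(z)\Theta^*(\tau,z)\,d\mu,\qquad \Lambda(f):=\frac1{2\pi}\int_{-1/2}^{1/2}f\bigl(x+i\sqrt{1-x^2}\bigr)dx.
\]
By Proposition \ref{modular} and Lemma \ref{analytic}, $I_D(f)$ is a form of weight $1/2$. It has at most exponential growth, because $Cy-c_0y^2/v\le C^2v/(4c_0)$.

\subsection{The depth}

We apply Green's formula to $f$ and $\Theta^*$ on $\Omega$. Nothing comes from the cusp, and the vertical sides cancel. On the unit circle, $z\mapsto-1/z$ preserves $f$, $\Theta$ and $y$ and reverses the normal. So the only surviving boundary term is the one containing the outer normal derivative of $y$, which is $-y$. With Lemma \ref{analytic} this gives
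\begin{equation}\label{green}
4\Delta_{1/2}I_D(f)=I_D(\Delta_0f)-\delta_D\Lambda(f)\,\theta.
\end{equation}
If $\Delta_0^rf=0$, then $\Delta_{1/2}^rI_D(f)$ is a multiple of $\delta_D\theta$. Since $\xi_{1/2}\theta=0$, the forms $I_D(f)$ and $J_D(f)$ have the stated depths.

\subsection{The coefficients}

Write $I_D(f)=\sum_dc_d(v)q^d$, and let $dD$ be a non-square. Every $Q\in\mathcal{Q}_{dD}$ has $a\ne0$, so the proof of Lemma \ref{analytic} allows us to unfold:
\[
c_d(v)=\sum_{Q\in\mathcal{Q}_{dD}/\Gamma}\chi_D(Q)\int_{\Gamma_Q\backslash\mathfrak{H}}f(z)\psi_Q(v,z)\,d\mu.
\]
These integrals converge absolutely for every $v>0$. This makes the tails negligible in the three limits below.

\emph{The case $d>0$, $D>0$.} Let $t=\sinh\rho$, where $\rho$ is the signed distance from $S_Q$, and let $\ell$ be the arc length coordinate of the nearest point of $S_Q$. Then $|p|=\sqrt d\,|t|$ and $d\mu=dt\,d\ell$. The function $T(t):=\frac1{2\pi}\sum_Q\chi_D(Q)\int f\,d\ell$ is continuous, and $T(0)=\Tr_{d,D}(f)$. As $v\to\infty$,
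\[
c_d(v)=2\sqrt v\int_{-\infty}^\infty T(t)e^{-4\pi dvt^2}dt\longrightarrow d^{-1/2}\,\Tr_{d,D}(f).
\]

\emph{The cases $dD<0$.} The forms $Q$ and $-Q$ contribute equally, since $\chi_D$ and $\psi_Q$ have the same parity in $Q$. For positive definite $Q$ let $t=\cosh\rho$, where $(\rho,\vartheta)$ are polar coordinates about $z_Q$. Then $p=\sqrt{|d|}\,t$ and $d\mu=dt\,d\vartheta$. Let $T(t)$ be the sum defining $\Tr_{d,D}(f)$, with $f(z_Q)$ replaced by the mean of $f$ over the circle of radius $\rho$. Thus $T(1)=\Tr_{d,D}(f)$. The probability measures
\[
dm_v(t):=8\pi|d|vt\,e^{-4\pi|d|v(t^2-1)}dt
\]
on $[1,\infty)$ concentrate at $t=1$ as $v\to\infty$. For $D<0<d$ we obtain
\[
c_d(v)=d^{-1/2}\int_1^\infty T(t)\,dm_v(t)\longrightarrow d^{-1/2}\,\Tr_{d,D}(f).
\]
For $d<0<D$ we have $c_d(v)=4\sqrt v\int_1^\infty T(t)e^{-4\pi|d|vt^2}dt$. As $\xi_{1/2}(c(v)q^d)=\sqrt v\,e^{-4\pi dv}\,\overline{c'(v)}\,q^{-d}$, the coefficient of $q^{-d}$ in $J_D(f)$ is
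\[
-\frac12\sqrt v\,e^{4\pi|d|v}c_d'(v)=\int_1^\infty T(t)\Bigl(t-\frac1{8\pi|d|vt}\Bigr)dm_v(t)\longrightarrow\Tr_{d,D}(f).
\]
By Lemma \ref{limit}, these three limits are the coefficients of the holomorphic parts. \qed

% -----------------------------------------------------------

\section{The Maass-Poincar\'e series}\label{s5}

Let $\phi_0(z,s)=y^s$, and $\phi_m(z,s)=2\pi\sqrt{|m|y}\,I_{s-1/2}(2\pi|m|y)e(mx)$ for $m\ne0$, with the usual Bessel function. The series $G_m(z,s)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\phi_m(\gamma z,s)$ converges for $\mathrm{Re}(s)>1$ and has eigenvalue $s(1-s)$. Comparison with $G_0$ shows that $G_m-\phi_m$ is then bounded on $\Omega$. The definition of $F_{0,m,r}$ relies on the classical fact \cite{N} that $(s-1)G_m(z,s)$ continues holomorphically across $s=1$, with exponential growth locally uniformly in $s$.

For $k\in\Z+1/2$ let $\varphi_{k,0}(\tau,\sigma)=v^{\sigma-k/2}$. For $n\ne0$ and $t=4\pi|n|v$ let
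\begin{align*}
\varphi_{k,n}(\tau,\sigma)&=\Gamma(2\sigma)^{-1}t^{-k/2}M_{\mathrm{sgn}(n)k/2,\,\sigma-1/2}(t)e(nu)\\
&=\Gamma(2\sigma)^{-1}t^{\sigma-k/2}e^{-t/2}\,{}_1F_1(\sigma-\mathrm{sgn}(n)k/2;2\sigma;t)e(nu).
\end{align*}
For $\mathrm{Re}(\sigma)>1$, the form $P_{k,n}(\tau,\sigma)$ is the Poincar\'e series of $\varphi_{k,n}$ on $\Gamma_0(4)$, projected to the plus space and normalized as in \cite{DIT,M}, so that
\begin{equation}\label{lead}
P_{k,n}=\varphi_{k,n}+O(v^{1-\mathrm{Re}(\sigma)-k/2})\quad(v\to\infty),\qquad \Delta_kP_{k,n}=(\sigma-\tfrac k2)(1-\tfrac k2-\sigma)P_{k,n}.
\end{equation}
The estimate says that the Fourier expansion of $P_{k,n}-\varphi_{k,n}$ contains only $v^{1-\sigma-k/2}$ and decaying Whittaker functions. This property persists under analytic continuation.

\begin{lmm}\label{unique}
Let $F$ be a form of half-integral weight $k\le1/2$ which is bounded as $v\to\infty$. If $\Delta_kF=\lambda F$ with $\lambda\le0$, then $F$ is holomorphic and $\lambda F=0$.
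\end{lmm}

\begin{proof}
Since only admissible indices occur, $F(\tau)$ and $F(\tau+1/2)$ are linear combinations of $F(\tau\pm1/4)$. The cusps $\pm1/4$ are equivalent to $\infty$, so $F$ is bounded at every cusp. There $\xi_kF=O(v^{k-1})$ tends to $0$. Stokes' theorem for $F\cdot\xi_kF\,d\tau$ now gives $\|\xi_kF\|^2=\lambda\|F\|^2$ for the Petersson norms.
\end{proof}

Put $\omega_{k,n}=(4\pi|n|)^{1-k}$ for $n\ne0$, and $\omega_{k,0}=1$. Then
\begin{equation}\label{xi}
\xi_kP_{k,n}(\tau,\bar\sigma)=\omega_{k,n}(\sigma-\tfrac k2)P_{2-k,-n}(\tau,\sigma).
\end{equation}
Indeed, this holds with $\varphi$ in place of $P$, since both sides then solve the same differential equation with the same leading term at $v=0$. For $k\ge3/2$ and large real $\sigma$, Lemma \ref{unique} gives \eqref{xi}. Applying $\xi_{2-k}$ gives the remaining weights.

Let $B(s)=\Gamma(\frac s2)/(\sqrt\pi\,\Gamma(\frac{s+1}2))$. For fixed $m$ and $D$ we define
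\[
\gamma_l(s):=B(s)^{1-\epsilon}\times\begin{cases}\bigl(\frac Dn\bigr)&\text{if }m\ne0\text{ and }l=m^2D/n^2\text{ with }0<n\mid m,\\
2^{s-1}\pi^{-\frac{s+1}2}N^{\frac s2}L_D(s)&\text{if }m=l=0,\end{cases}
\]
and $\gamma_l(s):=0$ otherwise. Here $L_D(s)=\sum_{n\ge1}\bigl(\frac Dn\bigr)n^{-s}$.

\begin{prp}\label{lift}
For $\mathrm{Re}(s)>3/2$ and $\sigma=s/2+1/4$, we have
\begin{equation}\label{key}
I_D(G_m(\cdot,s))+\delta_D\frac{\Lambda(G_m(\cdot,s))}{s(s-1)}\,\theta=\Gamma\Bigl(\frac{s+1}2\Bigr)\sum_l\gamma_l(s)P_{1/2,l}(\tau,\sigma).
\end{equation}
\end{prp}

\begin{proof}
We may assume that $s$ is real. By \eqref{green}, both sides have the eigenvalue $s(1-s)/4<0$. It is enough to show that their difference is $O(\sqrt v)$. For then its Fourier expansion contains only $v^{(1-s)/2}$ and decaying Whittaker functions, and Lemma \ref{unique} applies.

By Lemma \ref{analytic}, we change $I_D(G_m)$ only by $O(\sqrt v)$ when we replace $\Theta^*$ by $\Theta_\infty$, then $G_m$ by $\phi_m$, and then $\Omega$ by the strip $|x|\le1/2$, $y>0$. The integral over $x$ selects $nj=-m$, and the terms $\pm(n,j)$ agree. With $l=m^2D/n^2$ and $t=4\pi|l|v$, what remains is
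\[
\frac1\pi\sum_{0<n\mid m}\kr ne^{-t/2}e(lu)\int_0^\infty\phi_m\Bigl(\frac{2i\sqrt{Nv}\,w}n,s\Bigr)(\pi w)^\epsilon e^{-\pi w^2}\frac{dw}w.
\]
For $m=0$ all $n\ge1$ occur, and Euler's integral gives $\Gamma(\frac{s+1}2)\gamma_0(s)v^{s/2}$. For $m\ne0$, the value of $\phi_m$ here is $2\sqrt\pi\sum_{j\ge0}(\pi w^2t)^{s/2+j}/(j!\,\Gamma(s+\frac12+j))$. Termwise integration turns the $n$-th summand into
\[
\kr n\pi^{\frac{\epsilon-1}2}e^{-t/2}e(lu)\sum_{j\ge0}\frac{\Gamma(\frac{s+\epsilon}2+j)}{j!\,\Gamma(s+\frac12+j)}t^{s/2+j}=\Gamma\Bigl(\frac{s+1}2\Bigr)\gamma_l(s)\varphi_{1/2,l}(\tau,\sigma).
\]
In view of \eqref{lead}, this is the required estimate.
\end{proof}

% -----------------------------------------------------------

\section{Proof of Theorem \ref{B}}\label{s6}

Let $\sigma=s/2+1/4$, and let $\LC^r$ denote the $r$-th Laurent coefficient at $s=1$. Suppose that a meromorphic family of forms has $n$-th Fourier coefficient $\alpha(s)h_n+\beta(s)g_n$. By the Leibniz rule, the coefficient of $q^n$ in the holomorphic part of its $r$-th Laurent coefficient is $\LC^r[\alpha]$. We may therefore compute modulo the functions $g_ne(nu)$, which we indicate by $\equiv$. The connection formula \cite[13.14.32]{DLMF}
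\[
\frac{M_{\kappa,\nu}(t)}{\Gamma(1+2\nu)}=\frac{e^{\pi i(\kappa-\nu-1/2)}}{\Gamma(\frac12+\nu+\kappa)}W_{\kappa,\nu}(t)+\frac{e^{\pi i\kappa}}{\Gamma(\frac12+\nu-\kappa)}W_{-\kappa,\nu}(te^{\pi i})
\]
gives
\begin{equation}\label{conn}
\Gamma(\sigma+\tfrac k2)\varphi_{k,n}\equiv h_ne(nu)\times\begin{cases}e^{\pi i(k/2-\sigma)}&\text{if }n>0,\\1&\text{if }n<0,\end{cases}
\end{equation}
while $\varphi_{1/2,0}=g_0$ and $\varphi_{3/2,0}=h_0$.

\subsection{Weight $1/2$}

Let $b_l(d,s)$ be the Fourier coefficient written $b_{1/2,l}(d,\sigma)$ in \cite{M}. Its normalization is
\[
\Gamma\Bigl(\frac{s+1}2\Bigr)(P_{1/2,l}-\varphi_{1/2,l})\equiv\frac{2\sqrt\pi\,b_l(0,s)}{(s-\frac12)\Gamma(\frac s2)}h_0+\sum_{d>0}\frac{b_l(d,s)}{\sqrt d}h_de(du).
\]
The left side of \eqref{key} continues meromorphically to $s=1$, and its $r$-th Laurent coefficient is $I_D(f)$ plus a multiple of $\delta_D\theta$. By Theorem \ref{A}, this is a polyharmonic weak Maass form whose holomorphic part has the required coefficients for $d>0$, $dD\ne\square$. We read off the other coefficients from the right side of \eqref{key}, using \eqref{conn}:
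\begin{equation}\label{add1}
\begin{split}
\Tr^{\mathrm{sq}}_{d,D}(f)&=\sum_l\LC^r\bigl[\gamma_l(s)b_l(d,s)\bigr],\\
\mathcal{A}_{1/2}&=\sum_{l\ne0}\LC^r\bigl[\gamma_l(s)e^{-(1-\epsilon)\pi is/2}\bigr]q^l+\sum_l\LC^r\biggl[\frac{2\sqrt\pi\,\gamma_l(s)b_l(0,s)}{(s-\frac12)\Gamma(\frac s2)}\biggr].
\end{split}
\end{equation}

\subsection{Weight $3/2$}

Let $D>0$. We take the form $J_D(f)$, whose holomorphic part has the required coefficients of positive index by Theorem \ref{A}. For real $s$ we have $\overline{G_m}=G_{-m}$, and $\gamma_l$ depends only on $|m|$. So \eqref{key} and \eqref{xi} give
\[
J_D(G_m(\cdot,s))=-\frac{\Gamma(\frac s2+1)}{2\sqrt\pi}\sum_l\frac{\gamma_l(s)}{B(s)}\,\omega_{1/2,l}\,P_{3/2,-l}(\tau,\sigma).
\]
By \eqref{lead}, the terms of index $n\le0$ in $P_{3/2,-l}-\varphi_{3/2,-l}$ are $\equiv0$. Hence \eqref{conn} yields
\begin{equation}\label{add2}
\mathcal{A}_{3/2}=\begin{cases}
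\displaystyle-\LC^r[1]\sum_{0<n\mid m}\kr n\frac{|m|\sqrt D}n\,q^{-m^2D/n^2}&\text{if }m\ne0,\\[13pt]
-\LC^r\bigl[2^{s-2}\pi^{-\frac s2-1}D^{\frac s2}L_D(s)\Gamma(\frac s2+1)\bigr]&\text{if }m=0.
\end{cases}
\end{equation}
This proves Theorem \ref{B}. \qed

\begin{rmk*}
These are the values defined in \cite[Section 7]{M}, where for $m=0$ the constant term $b_0(0,s)$ of the Eisenstein series is written out in terms of $\zeta(s)$. For $D=1$ and $f=F_{0,0,-1}=3/\pi$, formula \eqref{add2} gives $-1/(4\pi)$, in agreement with the value $H(0)=-1/12$ of the Hurwitz class number.
\end{rmk*}

% -----------------------------------------------------------

\section{Proof of Theorem \ref{C}}\label{s7}

Write $2k-1=12\ell_k+k'$ with $k'\in\{0,4,6,8,10,14\}$. Put $A_k=2\ell_k$ for even $\ell_k$, and $A_k=2\ell_k-(-1)^{k-1/2}$ for odd $\ell_k$. Since $\ell_{2-k}=-1-\ell_k$, an admissible $n$ satisfies $n>A_k$ if and only if $-n\le A_{2-k}$. By Duke-Jenkins \cite{DJ}, the space $M_k^!=H_k^{1/2,!}$ has a basis
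\[
f_{k,-m}=q^m+\sum_{n>A_k}a_k(-m,n)q^n\qquad(m\le A_k)
\]
with integer coefficients, and $a_k(m,n)=-a_{2-k}(n,m)$.

\subsection{The point $\sigma=3/4$}

Every non-zero index of weight $1/2$ has the form $l=m^2D$. By \eqref{key} and induction on $m$, each $P_{1/2,l}$ continues to $\sigma=3/4$, and it is regular there unless $l$ is a square.

Let $D=1$. For $m>0$, the function $G_{-m}(z,1)$ is weakly holomorphic with constant term $24\sum_{n\mid m}n$ \cite{N}. For a weakly holomorphic $f$, the constant term is the integral of $f\,dz$ along the lower arc of $\Omega$. This equals $2\pi\Lambda(f)$, because $f\,dy$ contributes nothing by symmetry. Comparing the leading poles in \eqref{key}, and using $F_{0,0,-1}=3/\pi$ when $m=0$, we find that the poles of $P_{1/2,n^2}$ are simple, with
\begin{equation}\label{res}
F_{1/2,0,-1}=\frac3{4\pi}\theta,\qquad F_{1/2,n^2,-1}=\frac{6n}\pi\theta\quad(n>0).
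\end{equation}
In particular $\tilde F_{1/2,m,-1}=0$ for $m>0$. By \eqref{xi} and $\xi_{1/2}\theta=0$, every $P_{3/2,n}$ is regular at $\sigma=3/4$. In all weights, the Laurent coefficients have at most exponential growth by Cauchy's formula, and \eqref{xi} gives
\begin{equation}\label{rec}
\xi_kF_{k,m,0}=(1-k)\omega_{k,m}G_{2-k,-m,0},\qquad \xi_kG_{k,m,r}=\omega_{k,m}F_{2-k,-m,r-1}.
\end{equation}

\subsection{The case $r=1$}

We claim that the right column of the table is a basis of $M_k^!$. Let $k\le1/2$. For $n<0$ we have $\varphi_{k,n}(\tau,1-k/2)=q^n\bigl(1-\Gamma(1-k,4\pi|n|v)/\Gamma(1-k)\bigr)$, so $F_{k,n,0}=q^n+O(1)$. Hence the entry of index $m<0$ differs from $f_{k,-m}$ by a bounded harmonic form. By Lemma \ref{unique} the difference is holomorphic. So it is zero for $k<0$, and a multiple of $\theta$ for $k=1/2$. Together with \eqref{res}, this proves the claim for $k\le1/2$.

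For $k\ge3/2$ the entries are holomorphic by \eqref{res} and \eqref{rec}. As $\varphi_{k,m}(\tau,k/2)$ is a non-zero multiple of $q^m$, the entry of index $m\le0$ begins with such a multiple. The entries with $0<m\le A_k$ are the cuspidal Poincar\'e series, and their number is the dimension of the space of cusp forms. By unfolding, a cusp form orthogonal to all of them has no coefficients of index $\le A_k$, so it vanishes. The claim follows.

By \eqref{rec} and the duality of the $a_k(m,n)$, the operator $\xi_k$ maps the left column of weight $k$ to the right column of weight $2-k$, up to non-zero factors. So it maps the left column to a basis of $M_{2-k}^!$.

\subsection{The general case}

Fix an entry of the table and call it $\Phi_r$, for all $r\in\Z$. Then $\Phi_r=0$ for $r\le0$. This is clear from the description of the poles, except for $G_{3/2,m,0}$ with $m>0$ and for $\tilde G_{k,m,0}$ with $k\ge5/2$. By \eqref{rec} these two are multiples of $\xi_{1/2}F_{1/2,-m,0}$ and $\xi_{2-k}\tilde F_{2-k,-m,0}$, which vanish by the case $r=1$.

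The eigenvalue equation in \eqref{lead} reads $\Delta_k\Phi_r=-|k-1|\Phi_{r-1}-\Phi_{r-2}$. Therefore
\[
\Delta_k^{r-1}\Phi_r=(-|k-1|)^{r-1}\Phi_1,
\]
and $\Phi_r$ has the asserted depth. By the definition of depth, the maps
\[
\Delta_k^{r-1}:H_k^{r-1/2,!}/H_k^{r-1,!}\to M_k^!,\qquad \xi_k\Delta_k^{r-1}:H_k^{r,!}/H_k^{r-1/2,!}\to M_{2-k}^!
\]
are injective. They send the two columns to bases, so the columns are bases. \qed

% -----------------------------------------------------------

\begin{thebibliography}{99}

\bibitem{Al} C. Alfes, \emph{Formulas for the coefficients of half-integral weight harmonic Maass forms}, Math. Z. \textbf{277} (2014).

\bibitem{AE} C. Alfes and S. Ehlen, \emph{Twisted traces of CM values of weak Maass forms}, J. Number Theory \textbf{133} (2013).

\bibitem{AS} C. Alfes-Neumann and M. Schwagenscheidt, \emph{On a theta lift related to the Shintani lift}, Adv. Math. \textbf{328} (2018).

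\bibitem{ALR} N. Andersen, J. C. Lagarias and R. C. Rhoades, \emph{Shifted polyharmonic Maass forms for $\mathrm{PSL}(2,\Z)$}, arXiv:1708.01278.

\bibitem{BF} J. H. Bruinier and J. Funke, \emph{Traces of CM values of modular functions}, J. Reine Angew. Math. \textbf{594} (2006).

\bibitem{BFI} J. H. Bruinier, J. Funke and \"O. Imamo\={g}lu, \emph{Regularized theta liftings and periods of modular functions}, J. Reine Angew. Math. \textbf{703} (2015).

\bibitem{BO} J. H. Bruinier and K. Ono, \emph{Heegner divisors, $L$-functions and harmonic weak Maass forms}, Ann. of Math. \textbf{172} (2010).

\bibitem{BO2} J. H. Bruinier and K. Ono, \emph{Algebraic formulas for the coefficients of half-integral weight harmonic weak Maass forms}, Adv. Math. \textbf{246} (2013).

\bibitem{DIT} W. Duke, \"O. Imamo\={g}lu and \'A. T\'oth, \emph{Cycle integrals of the $j$-function and mock modular forms}, Ann. of Math. \textbf{173} (2011).

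\bibitem{DJ} W. Duke and P. Jenkins, \emph{Integral traces of singular values of weak Maass forms}, Algebra Number Theory \textbf{2} (2008).

\bibitem{GKZ} B. Gross, W. Kohnen and D. Zagier, \emph{Heegner points and derivatives of $L$-series. II}, Math. Ann. \textbf{278} (1987).

\bibitem{JKK} D. Jeon, S.-Y. Kang and C. H. Kim, \emph{Weak Maass-Poincar\'e series and weight $3/2$ mock modular forms}, J. Number Theory \textbf{133} (2013).

\bibitem{KS} S. Katok and P. Sarnak, \emph{Heegner points, cycles and Maass forms}, Israel J. Math. \textbf{84} (1993).

\bibitem{Ko} W. Kohnen, \emph{Fourier coefficients of modular forms of half-integral weight}, Math. Ann. \textbf{271} (1985).

\bibitem{KM} S. Kudla and J. Millson, \emph{The theta correspondence and harmonic forms. I}, Math. Ann. \textbf{274} (1986).

\bibitem{LR} J. C. Lagarias and R. C. Rhoades, \emph{Polyharmonic Maass forms for $\mathrm{PSL}(2,\Z)$}, Ramanujan J. \textbf{41} (2016).

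\bibitem{M} T. Matsusaka, \emph{Traces of CM values and cycle integrals of polyharmonic Maass forms}, arXiv:1805.02064.

\bibitem{N} D. Niebur, \emph{A class of nonanalytic automorphic functions}, Nagoya Math. J. \textbf{52} (1973).

\bibitem{DLMF} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{St} R. Strathausen, \emph{Vector valued Katok-Sarnak formulas}, arXiv:2610.41298.

\bibitem{Z} D. Zagier, \emph{Traces of singular moduli}, in: Motives, Polylogarithms and Hodge Theory, Part I, International Press, 2002.

\end{thebibliography}

\end{document}
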